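# Ergodicity of continuous-state branching processes with immigration in general Lévy environments

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a necessary and sufficient condition for the ergodicity of a continuous-state branching process with immigration in an arbitrary Lévy environment. It removes the subcriticality and integrability assumptions from the ergodic theorem of He, Li and Xu. The condition involves a mean passage time, and we reduce it to explicit integral tests in several regimes. The tests cover all branching and immigration mechanisms when the environment is not centred, and also when it is centred with finite variance and an exponential moment on the right. Further tests treat centred environments with heavy tails. In particular, a process in a nondegenerate critical environment can be ergodic, but only if its branching mechanism violates the $x\log x$ condition.

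## 1 Introduction

Branching processes in random environments go back to Smith and Wilkinson (1969). Continuous-state versions were studied by Böinghoff and Hutzenthaler (2012) for Brownian environments and by Bansaye et al. (2013) for environments of bounded variation. The general model, with immigration, is due to He et al. (2018) and Palau and Pardo (2018). It is specified by a branching mechanism and an immigration mechanism,
$$\phi(\lambda)=b\lambda+c\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,m(dz),\qquad \psi(\lambda)=h\lambda+\int_0^\infty(1-e^{-\lambda z})\,n(dz),$$
and by a Lévy process $\xi$ with $\xi(0)=0$, Gaussian coefficient $\sigma$ and Lévy measure $\nu$. Here $b\in\mathbb R$, $c,h\ge0$, and the measures $(z\wedge z^2)m(dz)$ and $(1\wedge z)n(dz)$ are finite. Let $L$ be the Lévy process defined by $de^{\xi(t)}=e^{\xi(t-)}dL(t)$. The continuous-state branching process with immigration in random environment (CBIRE-process) is the nonnegative solution of
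$$\begin{aligned}Y(t)={}&Y(0)-b\int_0^tY(s)ds+\int_0^t\sqrt{2cY(s)}\,dW(s)+\eta(t)\\&+\int_0^t\!\int_0^\infty\!\int_0^{Y(s-)}z\,\tilde M(ds,dz,du)+\int_0^tY(s-)dL(s).\end{aligned}\tag{1.1}$$
The noises are independent: $W$ is a Brownian motion, $\eta$ is a subordinator with Laplace exponent $\psi$, and $\tilde M$ is a compensated Poisson measure with intensity $ds\,m(dz)du$.

Replacing $\xi(t)$ by $\xi(t)-bt$, **we assume throughout that $b=0$**. We also assume $\psi\not\equiv0$. Let $(\bar Q_t)$ be the transition semigroup of $Y$. We call $Y$ *ergodic* if $\bar Q_t(x,\cdot)$ converges weakly as $t\to\infty$, for every $x\geq 0$, to a probability measure not depending on $x$. We call $\xi$ *centred* if it is integrable with mean zero.

When $\xi\equiv0$, ergodicity is equivalent to $\int_{0+}\psi(\lambda)\phi(\lambda)^{-1}d\lambda<\infty$; see Pinsky (1972) and Li (2011). For random environments, He et al. (2018, Theorem 5.6) proved that if $-\infty<\mathbf E\xi(1)<0$, then ergodicity is equivalent to $\int_1^\infty\log z\,n(dz)<\infty$. Friesen et al. (2019) and Chen et al. (2022) gave sufficient conditions for convergence in Wasserstein and total variation distances. For subcritical discrete models, see Key (1987) and Basrak and Kevei (2022). For critical discrete models, Bauernschubert (2014) obtained recurrence criteria, and Irons and Jordan (2026) showed that there is no stationary law under moment assumptions which include a bound on the normalized second moment of the offspring.

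When $\phi\equiv0$, the process is a generalized Ornstein–Uhlenbeck process. Its stationarity is understood without moment assumptions through the work of Goldie and Maller (2000) and Erickson and Maller (2005), and it requires $\xi(t)\to-\infty$. We shall see that branching makes this requirement unnecessary.

This paper treats the ergodicity problem with no assumption on $\xi$. Put
$$g(y)=e^y\phi(e^{-y}),\qquad f(y)=\psi(e^{-y}),\qquad \bar\nu(y)=\nu(y,\infty).$$
Section 2 introduces a dual flow with drift $g$. In Section 3 we prove that $Y$ is ergodic if and only if
$$\int_0^1T(-\log\lambda)\,d\psi(\lambda)<\infty,\tag{1.2}$$
where $T(r)$ is the mean time taken by the solution of $dZ=d\xi-g(Z)dt$ to pass from $r$ below zero. In Section 4 we evaluate (1.2) for every non-centred environment. Section 5 deals with centred environments having arbitrary tails and identifies a threshold for $g$. In Section 6 we prove an exact test for finite variance, which remains valid at the threshold and requires no regularity of $\phi$ or $\psi$. For some centred environments with heavy tails we do not reduce (1.2) to an explicit test; see Remark 6.4.

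The centred case is a version of the problem of Lamperti (1960) on processes with asymptotically zero drift. Section 5 uses Lyapunov functions in that tradition; see Georgiou et al. (2019) for heavy tails. The closest work to Section 6 is Denisov et al. (2020), from which we take the idea of using the Green function of a diffusion as a test function. They obtain exact asymptotics for Markov chains with regularly behaved drifts. We need only two-sided bounds, but for drifts that are merely monotone. For a Brownian environment the dual flow is a diffusion, and our test can then also be derived from the perpetual integral test of Khoshnevisan et al. (2006).

Below, $C$ denotes a constant that may change from line to line, and $\int^\infty$ denotes an integral over a neighbourhood of infinity.

## 2 Dual flows

We have
$$g(y)=ce^{-y}+\int_0^\infty z\,q_0(ze^{-y})\,m(dz),\qquad q_0(x)=\int_0^1(1-e^{-xs})ds.\tag{2.1}$$
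Since $q_0$ is increasing and concave with $q_0(0)=0$, it follows that $0\le-g'\le g$ and $g(\infty)=0$. The function $f$ is strictly positive and decreases to zero. Moreover,
$$f(y-r)\le e^rf(y)\quad(r\ge0),\qquad f(y)\asymp he^{-y}+\int_0^\infty(1\wedge ze^{-y})\,n(dz).\tag{2.2}$$

For $0\le s\le t$ and $y\in\mathbb R$, let $F_{s,t}(y)$ be the solution of
$$F_{s,t}(y)=y-\xi(t)+\xi(s)+\int_s^tg(F_{s,r}(y))dr.\tag{2.3}$$
The solution is unique and global because $g$ is locally Lipschitz, nonnegative and nonincreasing. The same properties give
$$0<F_{s,t}(y')-F_{s,t}(y)\le y'-y,\qquad y<y'.\tag{2.4}$$

**Proposition 2.1.** *For $x\ge0$ and $\lambda=e^{-y}$,*
$$\int e^{-\lambda z}\bar Q_t(x,dz)=\mathbf E\exp\Big\{-xe^{-F_{0,t}(y)}-\int_0^tf(F_{0,s}(y))ds\Big\}.\tag{2.5}$$

*Proof.* By He et al. (2018, Theorem 5.4 and equations (2.2), (2.5)), the semigroup is Feller and the left side equals
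$$\mathbf E\exp\Big\{-xv(0)-\int_0^t\psi(v(r))dr\Big\}.$$
Here $v(r)=e^{-\xi(r)}u(r)$, and $u$ is the unique nonnegative solution of
$$u(r)=\lambda e^{\xi(t)}-\int_r^te^{\xi(s)}\phi(e^{-\xi(s)}u(s))ds.$$
Let $\hat F$ be the flow driven by $\hat\xi(s)=\xi(t-)-\xi((t-s)-)$, which has the law of $\xi$ on $[0,t]$. Differentiation shows that
$$u(r)=\lambda\exp\Big\{\xi(t)-\int_0^{t-r}g(\hat F_{0,s}(y))ds\Big\}$$
solves the equation almost surely. Thus $v(r)=\exp\{-\hat F_{0,t-r}(y)\}$ at every continuity point $r$ of $\xi$, and (2.5) follows. □

For $a\in\mathbb R$, let $R$ be the solution of (2.3) reflected at $a$:
$$R(t)=R(0)-\xi(t)+\int_0^tg(R(s))ds+\zeta(t)\ge a.\tag{2.6}$$
Here $\zeta$ is nondecreasing, $\zeta(0)=0$, and $d\zeta$ is carried by $\{t:R(t)=a\}$. The Skorokhod map is Lipschitz, so (2.6) has a unique solution, which is a strong Markov process. This remains true if $g$ is replaced by any bounded Lipschitz function on $[a,\infty)$. Unless stated otherwise, $R(0)=a$. Define
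$$U_a^t(B)=\int_0^t\mathbf P(R(s)\in B)ds,\qquad U_a=U_a^\infty.$$

**Lemma 2.2.** *Let $R_1$ have drift $g$ and be either unreflected or reflected at a level $a_1\le a_2$. Let $R_2$ have drift $g_2\ge g$ and be reflected at $a_2$. If both are driven by $\xi$ and $R_1(0)\le R_2(0)$, then $R_1\le R_2$.*

*Proof.* The difference $R_1-R_2$ has finite variation. At times when it is positive, the regulator of $R_1$ does not act, and $g(R_1)\le g(R_2)\le g_2(R_2)$. Hence the difference can neither jump up to a positive value nor increase while positive. □

For $r\ge a$, define
$$Z(t)=r+\xi(t)-\int_0^tg(Z(s))ds,\qquad \tau=\inf\{t:Z(t)<a\},\qquad T_a(r)=\mathbf E\tau.$$
The process $Z$ can explode only to $-\infty$, hence only after $\tau$. The next identity is an instance of the duality of Siegmund (1976).

**Proposition 2.3.** *For $r\ge a$ we have $U_a([a,r])=T_a(r)$.*

*Proof.* We first show that $R(t)=\sup_{s\le t}F_{s,t}(a)$. Lemma 2.2 gives "$\ge$". For the converse, let $s_0=\sup\{s\le t:R(s)=a\}$. Then $R(t)=F_{s_0,t}(R(s_0))$. Either $R(s_0)=a$, or $R(s_0-)=a$ and $R(s_0)=\lim_{s\uparrow s_0}F_{s,s_0}(a)$. Both cases give "$\le$".

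Solving (2.3) backwards from the value $r$ at time $t$ gives the equation for $Z$, driven by $\hat\xi$. By (2.4), this backward solution stays in $[a,\infty)$ exactly when $F_{s,t}(a)\le r$ for all $s\le t$. Therefore $\mathbf P(\tau>t)\le\mathbf P(R(t)\le r)\le\mathbf P(\tau\ge t)$. Integrate over $t$. □

## 3 A general criterion for ergodicity

Put
$$I(y)=\int_0^\infty f(F_{0,t}(y))dt,\qquad J=\int_0^\infty f(R(t))dt.$$
By Proposition 2.3 and Fubini's theorem,
$$\mathbf EJ=\int f\,dU_a=\int_0^{e^{-a}}T_a(-\log\lambda)\,d\psi(\lambda).\tag{3.1}$$
The following argument is of the type used in Khas'minskii's lemma.

**Lemma 3.1.** *Either $\mathbf EJ<\infty$, or $J=\infty$ almost surely.*

*Proof.* Starting $R$ above $a$ can only decrease $J$, by Lemma 2.2. Apply the strong Markov property when $\int_0^tf(R(s))ds$ reaches $p$. This gives $\mathbf P(J>p+q)\le\mathbf P(J>p)\mathbf P(J>q)$. So if $\mathbf P(J>p)<1$ for some $p$, then $J$ has an exponentially bounded tail. □

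**Theorem 3.2.** *For an arbitrary Lévy environment, the following statements are equivalent:*

1. *$Y$ is ergodic;*
2. *$Y$ has a stationary distribution;*
3. *$I(y)<\infty$ almost surely for some, and then every, $y$;*
4. *the integral (3.1) is finite for some, and then every, $a$.*

*If they hold, then $R(t)$ and $F_{0,t}(y)$ tend to infinity almost surely, and the unique stationary distribution has Laplace transform $\mathbf Ee^{-I(-\log\lambda)}$. Otherwise $Y(t)\to\infty$ in probability for every initial law.*

*Proof.* Fix $a$ and suppose first that (3.1) is infinite. By Lemmas 2.2 and 3.1, $I(a)\ge J=\infty$ almost surely. By (2.2) and (2.4), $I(y)=\infty$ for all $y$. Thus (2.5) tends to zero, so $Y(t)\to\infty$ in probability, and statements 1–3 fail.

Suppose now that (3.1) is finite. Then $U_a$ is locally finite. Fix $r>a$, and let $\delta>0$ be the mean time spent in $[a,r+1]$ by the reflected process started at $r$. The strong Markov property and Lemma 2.2 give
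$$\delta\,\mathbf P\big(R(s)<r\text{ for some }s\ge t\big)\le\int_t^\infty\mathbf P(R(s)\le r+1)ds\longrightarrow0\qquad(t\to\infty).$$
Hence $R(t)\to\infty$ almost surely, and $\zeta$ is constant after some random time $s$. For $t\ge s$, (2.4) gives
$$|R(t)-F_{0,t}(y)|\le|R(s)-F_{0,s}(y)|.$$
Thus $F_{0,t}(y)\to\infty$, and $I(y)<\infty$ by (2.2). So (2.5) converges to $\mathbf Ee^{-I(y)}$.

Since $F_{0,t}(y)\ge y-\xi(t)$, dominated convergence gives $I(y)\to0$ as $y\to\infty$. The limit is therefore the Laplace transform of a probability measure. This measure is stationary by the Feller property, and it is unique because it attracts every initial law. Thus statements 1–3 hold. As $a$ was arbitrary, the proof is complete. □

## 4 Non-centred environments

For $r\ge1$ let
$$A(r)=1+\int_1^r\nu(-\infty,-z)dz.$$
We use the theorem of Kesten (1970) and Erickson (1973), in its version for Lévy processes; see Doney (2007, Chapter 4). If $\mathbf E|\xi(1)|=\infty$, then either $\xi(t)/t\to-\infty$ almost surely or $\limsup\xi(t)/t=\infty$ almost surely. The first alternative holds exactly when
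$$\int_1^\infty\frac{z}{A(z)}\nu(dz)<\infty.\tag{4.1}$$

**Theorem 4.1.** *Suppose that $\xi$ is not centred. Then $Y$ is ergodic if and only if $\xi(t)\to-\infty$ almost surely and*
$$\int_e^\infty\frac{\log z}{A(\log z)}\,n(dz)<\infty.\tag{4.2}$$

*Proof.* If $Y$ is ergodic, then $F_{0,t}(0)\to\infty$. Hence $F_{0,t}(0)=-\xi(t)+o(t)$, and so $\limsup\xi(t)/t\le0$. The strong law of large numbers or the theorem just quoted gives $\xi(t)\to-\infty$. We assume this from now on.

Consider the subordinator
$$S(t)=t+\sum_{s\le t}|\Delta\xi(s)|1_{\{\Delta\xi(s)<-1\}}.$$
We claim that there are constants $0<c_1<c_2$ such that, almost surely for large $t$,
$$c_1S(t)\le F_{0,t}(0)\le c_2S(t).\tag{4.3}$$
Since $-\xi(t)\le F_{0,t}(0)\le-\xi(t)+o(t)$ and $S(t)\ge t$, it suffices to prove such bounds for $-\xi(t)$.

The process $\xi+S$ has no jumps below $-1$, so it eventually exceeds $-Ct$. This gives the upper bound. If $\xi$ is integrable, the lower bound follows from the strong law. Otherwise (4.1) holds, which forces $A(\infty)=\infty$. The process $\xi+S/2$ is then non-integrable, it has the same positive jumps as $\xi$, and its function $A$ is comparable to that of $\xi$. By (4.1) it tends to $-\infty$. This proves (4.3).

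For $\kappa>0$, let $U$ be the potential measure of $\kappa S$. Apply Lemma 3.1 with $g=0$, $a=0$ and environment $-\kappa S$. It shows that $\int_0^\infty f(\kappa S(t))dt$ is almost surely finite if and only if $\int f\,dU<\infty$.

By Bertoin (1996, Proposition III.1), $U([0,r])\asymp r/A(r)$ for $r\ge1$. Also $U([r,r+1])\le U([0,1])$. Hence $\int e^{-y}U(dy)<\infty$ and, for $z>1$,
$$U([0,\log z])\le\int(1\wedge ze^{-y})U(dy)\le U([0,\log z])+C.$$
By (2.2), $\int f\,dU<\infty$ is equivalent to (4.2), whatever the value of $\kappa$. Now use (4.3) and Theorem 3.2. □

For integrable $\xi$ the function $A$ is bounded, and we recover the theorem of He et al. (2018). If instead $\nu(-\infty,-z)\asymp z^{-\gamma}$ with $0<\gamma<1$, then (4.2) asks only that $\int_e^\infty(\log z)^\gamma n(dz)<\infty$.

## 5 Centred environments

From now on $\xi$ is centred. The generator of the flow is
$$\mathcal Lu(y)=g(y)u'(y)+\frac{\sigma^2}2u''(y)+\int[u(y-z)-u(y)+zu'(y)]\nu(dz).$$
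For nonincreasing $u\in C_b^2(\mathbb R)$, Itô's formula applied to (2.6) gives
$$-\int\mathcal Lu\,dU_a^t\le u(a)-\mathbf Eu(R(t)).\tag{5.1}$$
Equality holds if $u$ is constant on $(-\infty,a]$, because the reflection then contributes nothing.

**Lemma 5.1.** *(i) We have $T_a(r)\ge\int_a^rg(y)^{-1}dy$.*

*(ii) If $Y$ is ergodic and $j\ge0$, then $\int\bar\nu(y-j)U_a(dy)$ is finite for $a\ge j+1$ and tends to zero as $a\to\infty$.*

*Proof.* (i) We may assume $\mathbf E\tau<\infty$. For $\varepsilon>0$, the function $\Phi(x)=\int_a^x(g(y)+\varepsilon)^{-1}dy$ is convex, and its first two derivatives are bounded by $1/\varepsilon$. By Itô's formula, $\Phi(Z(t\wedge\tau))+t\wedge\tau$ is a submartingale. Hence
$$\Phi(r)\le\mathbf E\tau+\varepsilon^{-1}\mathbf E\big[r-a+|\xi(t)|;\tau>t\big].$$
Splitting time into unit intervals gives
$$\mathbf E\sup_{t\le\tau}|\xi(t)|\le(1+\mathbf E\tau)\,\mathbf E\sup_{t\le1}|\xi(t)|<\infty.$$
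Let $t\to\infty$ and then $\varepsilon\to0$.

(ii) By the compensation formula, the integral is the mean number of times $t$ with $\Delta\xi(t)>R(t-)-j$. Each such jump exceeds one and sends $R$ to $a$. Their number is therefore geometric, and it is finite almost surely because $R(t)\to\infty$. So its mean is finite. By Lemma 2.2 the integral is at most $\int\bar\nu((y\vee a)-j)U_{j+1}(dy)$, which tends to zero by dominated convergence. □

Define the *threshold function* of the environment by
$$\ell(y)=\frac{\sigma^2}{2y}+\int_{z\le y/2}\Big[-y\log\Big(1-\frac zy\Big)-z\Big]\nu(dz),\qquad y>0.$$
Then
$$y\ell(y)\asymp\sigma^2+\int_{z\le y/2}(z^2\wedge y|z|)\nu(dz),\tag{5.2}$$
and the right side is nondecreasing in $y$. We call a nonincreasing function $q$ *doubling* if $q(y)\le Cq(2y)$ for large $y$.

**Theorem 5.2.** *Suppose that $\xi$ is centred.*

1. *If $Y$ is ergodic, then*
$$\int^\infty\frac{f(y)+\bar\nu(y)}{g(y)}dy<\infty.\tag{5.3}$$
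2. *If $g\le(1-\delta)\ell$ near infinity for some $\delta\in(0,1)$, then $Y$ is not ergodic.*
3. *Suppose that $g\ge(1+\delta)\ell$ near infinity for some $\delta\in(0,1)$, and that $g$ or $f+\bar\nu$ is doubling. Then $Y$ is ergodic if and only if (5.3) holds.*

*Proof.* Write $q=f+\bar\nu$.

(1) By Theorem 3.2 and Lemma 5.1(ii), $\int q\,dU_1<\infty$. Since $q$ is nonincreasing, Proposition 2.3 and Lemma 5.1(i) give (5.3).

(2) Suppose that $Y$ is ergodic. By (5.3) and (5.2),
$$\int_{z>y/2}z\,\nu(dz)\le2\int_{y/4}^\infty\bar\nu(z)dz\le2g(y/4)\int_{y/4}^\infty\frac{\bar\nu(z)}{g(z)}dz=o(\ell(y)).$$
Let $u\ge0$ be smooth and nondecreasing, with $u(y)=\log y$ for $y\ge2$. There is $y_1$ such that, for $y\geq y_1$,
$$y\mathcal Lu(y)\le g(y)-\ell(y)+\int_{z>y/2}z\,\nu(dz)\le0.$$
For each integer $j$, stop $u(F_{0,t}(0))$, $t\ge j$, when the flow first goes below $y_1$. This is a nonnegative local supermartingale, so it has a finite limit. That contradicts $F_{0,t}(0)\to\infty$.

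(3) Assume (5.3). Either doubling assumption gives
$$\int^\infty\frac{q(y)}{g(8y)}dy<\infty.\tag{5.4}$$
Put $H(x)=1/(1+e^x)$ and $\varepsilon=\delta/8$. Since $|H''|\le|H'|$, we have
$$|H(x+\varepsilon s)-H(x)-\varepsilon sH'(x)|\le\varepsilon^2|H'(x)|(e^{|s|}-1-|s|).$$
For $s\ge-\log2$, the last factor is at most $4(e^s-1-s)$.

For $r\geq 2$, let $u(y)=H(\varepsilon\log(y/r))$ on $[1,\infty)$. Extend $u$ to a nonincreasing $C_b^2$ function with values in $[0,1]$. Let $y\ge2$ and $z\le y/2$. Taking $s=\log(1-z/y)$ above gives
$$u(y-z)-u(y)+zu'(y)\le(1+4\varepsilon)|u'(y)|\,[-y\log(1-z/y)-z].$$
For $z>y/2$ the left side is at most one. Also $u''(y)\le(1+\varepsilon)|u'(y)|/y$. Therefore, for $y$ beyond a level not depending on $r$,
$$-\mathcal Lu(y)\ge|u'(y)|\big[g(y)-(1+\delta/2)\ell(y)\big]-\bar\nu(y/2)\ge\frac\delta4|u'(y)|g(y)-q(y/2).$$

Take $a$ large and put $B_t=\int q(y/2)U_a^t(dy)$, which is finite. On $[r,2r]$ we have $|u'|\ge1/(Cr)$. So (5.1) yields
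$$U_a^t([r,2r])\le C(1+B_t)\frac r{g(2r)},\qquad r\ge a,$$
with $C$ independent of $a,r,t$. Multiply by $q(r/2)$ and sum over $r=2^ja$, $j\geq0$, to get
$$B_t\le C(1+B_t)\int_{a/4}^\infty\frac{q(y)}{g(8y)}dy.$$
By (5.4), for large $a$ this implies $B_t\le1$ for all $t$. Hence $\int f\,dU_a\le1$, and Theorem 3.2 applies. □

**Corollary 5.3.** *If $\xi\not\equiv0$ is centred and $\int_1^\infty z\log z\,m(dz)<\infty$, then $Y$ is not ergodic.*

*Proof.* The assumption gives $\int_0^\infty g(y)dy=\int_0^1\phi(\lambda)\lambda^{-2}d\lambda<\infty$, so $yg(y)\to0$. By (5.2), $\liminf y\ell(y)>0$. Apply Theorem 5.2(2). □

The size-biased semigroup in equation (3.9) of He et al. (2018) corresponds to $\psi=\phi'$. Their Corollary 5.7 extends to all environments as follows.

**Corollary 5.4.** *Let $\phi\not\equiv0$ and $\psi=\phi'$, and let $\xi$ be any Lévy process. Then $Y$ is ergodic if and only if $\xi(t)\to-\infty$ almost surely and*
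$$\int_e^\infty\frac{z\log z}{A(\log z)}m(dz)<\infty.$$

*Proof.* Here $n(dz)=z\,m(dz)$, so Theorem 4.1 covers the non-centred case. A centred process does not tend to $-\infty$. In that case (5.3) also fails, since $\int_{0+}\phi'(\lambda)\phi(\lambda)^{-1}d\lambda=\infty$. □

**Example 5.1.** Suppose that $\bar m(y):=\int_{e^y}^\infty z\,m(dz)\sim\beta y^{-\alpha}$, where $\alpha,\beta>0$. Splitting the integral in (2.1) at $z=e^{y\pm\sqrt y}$ gives
$$\bar m(y+\sqrt y)-Ce^{-\sqrt y}\le g(y)\le\bar m(y-\sqrt y)+Ce^{-\sqrt y}.\tag{5.5}$$
Thus $g(y)\sim\beta y^{-\alpha}$. By (2.2), $\int^\infty f/g<\infty$ is equivalent to
$$\int_e^\infty(\log z)^{1+\alpha}n(dz)<\infty.\tag{5.6}$$

(a) Let $\xi(1)$ have variance $\varsigma^2\in(0,\infty)$. Then $\ell(y)\sim\varsigma^2/(2y)$. If $\alpha<1$, or if $\alpha=1$ and $2\beta>\varsigma^2$, ergodicity is equivalent to (5.6). If $\alpha>1$, or if $\alpha=1$ and $2\beta<\varsigma^2$, the process is not ergodic.

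(b) Let $\xi$ be stable of index $\gamma\in(1,2)$, with $\bar\nu(z)=c_+z^{-\gamma}$ and $\nu(-\infty,-z)=c_-z^{-\gamma}$. Then $\ell(y)=\ell(1)y^{1-\gamma}$. If $\alpha<\gamma-1$, ergodicity is equivalent to (5.6). It fails if $\alpha>\gamma-1$, and also if $\alpha=\gamma-1$ and $c_+>0$. If $\alpha=\gamma-1$ and $c_+=0$, it fails for $\beta<\ell(1)$ and is equivalent to (5.6) for $\beta>\ell(1)$, where $\ell(1)=c_-\pi/|\sin\pi\gamma|$.

## 6 Centred environments with finite variance

In this section $\xi(1)$ has mean zero and variance $\varsigma^2\in(0,\infty)$. We work under either of the following conditions, each of which comes with a function $\Gamma$.

**(A)** $\Lambda(p):=\log\mathbf Ee^{p\xi(1)}$ is finite at some $p_0>0$. Put $\Gamma(y,p)=\Lambda(p)/p$, with $\Gamma(y,0)=0$.

**(B)** $yg(y)$ is bounded on $[1,\infty)$. Put $\Gamma(y,p)=pV(y)/2$, where $V(y)=\sigma^2+\int(z^2\wedge y^2)\nu(dz)$.

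Condition (A) places no restriction on $\phi$, and (B) places no further restriction on $\xi$.

Let $K(ds)=\frac12\sigma^2\delta_0(ds)+k(s)ds$, where
$$k(s)=\int(z-s)^+\nu(dz)\quad(s>0),\qquad k(s)=\int(s-z)^+\nu(dz)\quad(s<0).$$
Then $K(\mathbb R)=\varsigma^2/2$ and $K([-1,1])>0$. Taylor's formula gives
$$\mathcal Lu(y)=g(y)u'(y)+\int u''(y-s)K(ds),\qquad\Lambda(p)=p^2\int e^{ps}K(ds).\tag{6.1}$$

We shall estimate occupation measures uniformly over a class of drifts. Fix $\kappa\ge1$ and let $a\ge4$. Let $\theta$ be a positive, nonincreasing Lipschitz function on $[a,\infty)$, extended to the left by the constant $\theta(a)$. Put
$$\Theta(x,y)=\exp\Big\{-\int_x^y\theta(z)dz\Big\}\quad(x,y\in\mathbb R),\qquad G(y)=\int_y^\infty\Theta(y,x)dx.\tag{6.2}$$
We call $\theta$ *admissible* if $G(a)<\infty$ and, in case (B), $\theta(y)\le\kappa/y$ for $y>0$. Its *size* is
$$\theta(a)+\frac1a+B,\qquad\text{where }B=\int_a^\infty G(y)\bar\nu(y-3)dy.$$
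We consider only sizes so small that $\theta(a)\le1$ and, in case (A), $\theta(a)\le p_0/3$. Since $\theta$ is nonincreasing,
$$\Theta(x,y)G(y)\le G(x)\le G(y),\qquad x\le y.\tag{6.3}$$
In Lemma 6.1 and Proposition 6.2, $\mathcal L$ and $U_a$ refer to the drift $\Gamma(y,\theta(y))$ in place of $g(y)$. Constants there depend only on $\kappa$, $p_0$ and the law of $\xi$, unless stated otherwise.

For $r\ge a$, choose a continuous function $\chi$ with $1_{[r-1,r+2]}\le\chi\le1_{[r-2,r+3]}$. Set
$$w(y)=\int_{-\infty}^y\chi(x)\Theta(x,y)dx,\qquad u_r(y)=\int_y^\infty w(x)dx.$$
Then $u_r\in C_b^2(\mathbb R)$ and $w'=\chi-\theta w$. Since $u_r(-\infty)=\int\chi(x)G(x)dx$, (6.3) gives
$$G(r)\le u_r(-\infty)\le5e^3G(r),\qquad w(y)G(y)\le5e^3G(r).\tag{6.4}$$
The next lemma is a WKB-type estimate. As in Levinson's theorem for differential equations, the errors are summable because the coefficient $\theta$ has bounded variation.

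**Lemma 6.1.** *For every $\delta>0$ there are $N\ge1$ and $\varepsilon_0>0$ with the following property. Let $\theta$ be admissible of size at most $\varepsilon_0$, and let $r\ge a$. Let $\rho$ be a measure on $[a,\infty)$ with $\rho(I)\le1+|I|$ for every interval $I$. Then*
$$\int G\,|\mathcal Lu_r+P_r|\,d\rho\le\delta G(r),\qquad\text{where }P_r(y)=\int_{|s|\le N}\chi(y-s)K(ds).$$

*Proof.* Write $\theta_*=\theta(a)$. Let $S_y=\mathbb R$ in case (A), and $S_y=(-\infty,y/2]$ in case (B). We choose $N$ first and then take $\varepsilon_0$ small, so we may assume $a\ge2N$.

From the definition of $w$,
$$w'(y-s)=\chi(y-s)-\theta(y-s)\Theta(y,y-s)w(y)+\theta(y-s)\int_{y-s}^y\chi(x)\Theta(x,y-s)dx.$$
By (6.1), $-\mathcal Lu_r-P_r=e_1+e_2+we_3+e_4$, where
$$\begin{aligned}
e_1(y)&=\int_{S_y\cap\{|s|>N\}}\chi(y-s)K(ds),\\
e_2(y)&=\int_{S_y}\theta(y-s)\int_{y-s}^y\chi(x)\Theta(x,y-s)dx\,K(ds),\\
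e_3(y)&=\Gamma(y,\theta(y))-\int_{S_y}\theta(y-s)\Theta(y,y-s)K(ds),\\
e_4(y)&=\int_{\mathbb R\setminus S_y}w'(y-s)K(ds).
\end{aligned}$$
Put $\omega(s)=e^{p_0s^+/3}$ in case (A), and $\omega(s)=2^\kappa$ in case (B). For $0<s\in S_y$ and $y-s\le x\le y$ we have
$$\Theta(x,y-s)\le\omega(s),\qquad G(y)\le\omega(s)G(x).\tag{6.5}$$

*The term $e_1$.* For fixed $s$, the relevant $y$ lie in an interval of length five and satisfy $G(y)\le e^3\omega(s)G(r)$. Hence
$$\int Ge_1\,d\rho\le CG(r)\int_{|s|>N}\omega(s)K(ds).$$
Choose $N$ so that this is at most $\delta G(r)/2$. It remains to show that the other terms contribute $o(1)G(r)$, uniformly, as the size tends to zero.

*The term $e_2$.* Fix $x\in[r-2,r+3]$ and $s$, and integrate first in $y$.

If $s>0$, then $y\in[x,x+s]$. In case (A), (6.5) bounds the integral by $G(x)\theta_*(1+s)\omega(s)^2$. In case (B) we have $y-s\ge s$, and the bound is $CG(x)(1+s)(\theta_*\wedge(\kappa/s))$.

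If $s<0$, then $y\in[x-|s|,x]$ and $G(y)\le G(x)$. On this interval, $y\mapsto\theta(y-s)\Theta(x,y-s)$ is nonincreasing and bounded by $\theta_*$. Its Lebesgue integral is $1-\Theta(x,x+|s|)$. So its $\rho$-integral is at most $2\theta_*+2(1\wedge\theta_*|s|)$.

Integrating in $x$ and using dominated convergence in $s$, we obtain $\int G|e_2|d\rho=o(1)G(r)$.

*The term $we_3$ in case (A).* By (6.4), it suffices to show that $\int|e_3|d\rho=o(1)$. Monotonicity of $\theta$ gives, for every $p$ and $s$,
$$\rho\{y:p\text{ lies strictly between }\theta(y)\text{ and }\theta(y-s)\}\le1+|s|.\tag{6.6}$$
By (6.1), $e_3(y)=\int d(y,s)K(ds)$, where
$$d(y,s)=\theta(y)e^{\theta(y)s}-\theta(y-s)\Theta(y,y-s).$$
Let $\alpha\le\beta$ be the two numbers $\theta(y)$ and $\theta(y-s)$. Then $\Theta(y,y-s)=e^{\gamma s}$ for some $\gamma\in[\alpha,\beta]$. For $s>0$ this gives $|d|\le\beta e^{\beta s}-\alpha e^{\alpha s}$. For $s<0$ it gives $|d|\le|\beta e^{\beta s}-\alpha e^{\alpha s}|+\alpha(e^{\alpha s}-e^{\beta s})$. In both cases,
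$$|d(y,s)|\le\int_\alpha^\beta(1+2p|s|)e^{ps}dp.$$
By (6.6),
$$\int|d(y,s)|\rho(dy)\le(1+|s|)\int_0^{\theta_*}(1+2p|s|)e^{ps}dp.$$
The right side tends to zero with $\theta_*$. It is at most $5$ for $s<0$ and at most $Ce^{p_0s}$ for $s\ge0$. So dominated convergence applies.

*The term $we_3$ in case (B).* The definition of $K$ gives
$$\big|V(y)/2-K([-y/2,y/2])\big|\le y\int_{|z|>y/2}|z|\nu(dz).$$
For $|s|\le y/2$ we have $|\Theta(y,y-s)-1|\le C|s|/y$. For $s<-y/2$ we have $\theta(y-s)\Theta(y,y-s)\le\kappa/|s|$. Hence
$$\begin{aligned}|e_3(y)|\le{}&\kappa\int_{|z|>y/2}|z|\nu(dz)+\kappa\int_{s<-y/2}\frac{K(ds)}{|s|}\\&+C\int_{|s|\le y/2}\Big(|\theta(y-s)-\theta(y)|+\frac{|s|}{y^2}\Big)K(ds).\end{aligned}$$
In the last integral, both values of $\theta$ are at most $2\kappa/(a\vee2|s|)$. Integrating in $y$ and using (6.6), we get
$$\int|e_3|d\rho\le C\int_{|z|>a/2}z^2\nu(dz)+C\int\frac{1+|s|}{a\vee2|s|}K(ds).$$
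This tends to zero as $a\to\infty$.

*The term $e_4$.* It occurs only in case (B). Since $k'=-\bar\nu$ almost everywhere on $(0,\infty)$, integration by parts gives
$$e_4(y)=w(y/2)k(y/2)-\int_{y/2}^\infty w(y-s)\bar\nu(s)ds.$$
This vanishes for $y\le2a-4$. By (6.4) and (6.5),
$$G(y)|e_4(y)|\le CG(r)\big[k(y/2)+G(y/2)\bar\nu(y/2)1_{\{y\geq2a-4\}}\big].$$
The $\rho$-integral of the bracket is at most
$$C\int_{a/4}^\infty k(s)ds+3\sum_{j\ge0}G(a-1+j)\bar\nu(a-2+j)\le C\int_{a/4}^\infty k(s)ds+3B.$$
This also tends to zero with the size. □

**Proposition 6.2.** *There are positive constants $\varepsilon_0,c_1,c_2,D$ such that, for every admissible $\theta$ of size at most $\varepsilon_0$ and every $r\ge a$,*
$$U_a([r,r+1])\le c_2G(r),\qquad U_a([r,r+D])\ge c_1G(r).$$

*Proof.* Put $c_0=K([-1,1])$ and $c_2=10e^3/c_0$. Apply Lemma 6.1 with $\delta=\min\{c_0/2,1/(2c_2)\}$. For $t>0$ let
$$M_t=\sup_{r\ge a}\frac{U_a^t([r,r+1])}{G(r)}\in(0,\infty).$$
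Since $G$ is nondecreasing, the measure $\rho(dy)=U_a^t(dy)/(M_tG(y))$ satisfies the hypothesis of the lemma. Therefore
$$\int|\mathcal Lu_r+P_r|\,dU_a^t\le\delta M_tG(r).\tag{6.7}$$
We have $P_r\ge c_0$ on $[r,r+1]$. So (5.1), (6.4) and (6.7) give $c_0M_t\le5e^3+\delta M_t$. Hence $M_t\le c_2$ for all $t$, which is the upper bound.

In particular $U_a$ is locally finite. Since $u_r(\infty)=0$, this implies $\liminf_{t\to\infty}\mathbf Eu_r(R(t))=0$. If $r\ge a+2$, then $u_r$ is constant on $(-\infty,a]$, and (5.1) is an equality. By (6.4) and (6.7),
$$G(r)\le\int P_r\,dU_a+\delta c_2G(r)\le K(\mathbb R)\,U_a([r-N-2,r+N+3])+\tfrac12G(r).$$
Replace $r$ by $r+N+2$ and use the monotonicity of $G$. This gives the lower bound with $D=2N+5$. □

We now return to the drift $g$. For large $y$, define $\theta(y)\ge0$ by
$$\frac{\Lambda(\theta(y))}{\theta(y)}=g(y)\ \text{ in case (A)},\qquad\theta(y)=\frac{2g(y)}{V(y)}\ \text{ in case (B)},\tag{6.8}$$
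with $\theta\equiv0$ if $g\equiv0$. Thus $g(y)=\Gamma(y,\theta(y))$. Near infinity, $\theta$ is nonincreasing and Lipschitz, and it tends to zero. In case (A) this holds because $\Lambda(p)/p$ is continuously differentiable near zero, with derivative $\varsigma^2/2$ at zero. In case (B) it holds because $V$ is positive, nondecreasing and Lipschitz on $[1,\infty)$.

**Theorem 6.3.** *Let $\xi$ be centred with finite positive variance, and assume (A) or (B). Define $\theta$ by (6.8). Then $Y$ is ergodic if and only if*
$$\int^\infty\big[f(y)+\bar\nu(y)\big]\int_y^\infty\exp\Big\{-\int_y^x\theta(z)dz\Big\}dx\,dy<\infty.\tag{6.9}$$
*In case (A), the term $\bar\nu$ may be omitted.*

*Proof.* The inner integral is $G(y)$. In case (B), take $\kappa=3+\sup_{y\ge1}y\theta(y)$.

Assume (6.9). For large $a$, the restriction of $\theta$ to $[a,\infty)$ is admissible. Its size tends to zero as $a\to\infty$, since $G(y)\le e^3G(y-3)$. By Proposition 6.2 and (2.2),
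$$\int f\,dU_a\le c_2\sum_{j\ge0}f(a+j)G(a+j)\le ec_2\int_a^\infty f(y)G(y)dy<\infty.$$
So $Y$ is ergodic by Theorem 3.2.

Conversely, assume that $Y$ is ergodic. We do not yet know that $G$ is finite, so we increase the drift. For $x\ge0$, put $\theta_x(y)=\theta(y)+3/(y+x)$ on $[a,\infty)$. Let $G_x$, $B_x$ and $U_{a,x}$ be the corresponding objects. Then $G_x(y)\le(y+x)/2$, so $\theta_x$ is admissible. Also $G_x\uparrow G$ as $x\to\infty$. Since $\int^\infty y\bar\nu(y)dy<\infty$, the map $x\mapsto B_x$ is finite and continuous.

By the bound on $G_0$ and Lemma 5.1(ii), we can fix $a\geq D+4$ so large that
$$\theta(a)+\frac4a\le\frac{\varepsilon_0}2,\qquad B_0\le\frac{\varepsilon_0}4,\qquad\frac D{c_1}\int\bar\nu(y-D-3)U_a(dy)\le\frac{\varepsilon_0}4.$$
Whenever $B_x\le\varepsilon_0/2$, Proposition 6.2 applies to $\theta_x$. For every nonincreasing $q\ge0$ we then have
$$c_1\int_a^\infty q(r+D)G_x(r)dr\le D\int q\,dU_{a,x}\le D\int q\,dU_a.\tag{6.10}$$
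The second inequality follows from Lemma 2.2, because $\Gamma(y,\theta_x(y))\ge g(y)$.

Taking $q(y)=\bar\nu(y-D-3)$ shows that $B_x\le\varepsilon_0/2$ implies $B_x\le\varepsilon_0/4$. By continuity, $B_x\le\varepsilon_0/4$ for all $x$. Hence (6.10) holds for all $x$, and by monotone convergence it holds with $G$ in place of $G_x$. This choice of $q$ gives $\int^\infty\bar\nu G<\infty$. The choice $q=f$, together with (2.2) and Theorem 3.2, gives $\int^\infty fG<\infty$. This proves (6.9).

Finally, if $G$ is finite, then $G(y)=e^{o(y)}$ by (6.3). In case (A), $\bar\nu$ decays exponentially, so $\int^\infty\bar\nu G$ is then finite. □

**Example 6.1.** Let $m(dz)=\frac12\varsigma^2z^{-2}(\log z)^{-2}1_{\{z>e\}}dz$. This lies on the boundary left open in Example 5.1(a). By (5.5), condition (B) holds and
$$\theta(y)=\frac{\varsigma^2}{yV(y)}+O(y^{-3/2}).$$
If $\int_{|z|>1}z^2\log|z|\,\nu(dz)<\infty$, then $\theta(y)-1/y$ is integrable at infinity. So $G=\infty$, and $Y$ is not ergodic.

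Now take $\sigma=0$ and $\nu(dz)=|z|^{-3}(\log|z|)^{-2}1_{\{z<-e^2\}}dz$, so that $\varsigma^2=1/2$. Then
$$\theta(y)=\frac1y+\frac2{y\log y}+O\Big(\frac1{y\log^2y}\Big),\qquad G(y)\asymp y\log y.$$
Thus $Y$ is ergodic if and only if $\int^\infty(\log z)^2\log\log z\,n(dz)<\infty$. Two environments with the same mean and variance can therefore give opposite answers.

**Remark 6.4.** Theorem 3.2 applies to every CBIRE-process. The explicit tests leave undecided only those centred models that satisfy (5.3) but meet none of the hypotheses of Theorems 5.2(2), 5.2(3) and 6.3. One such case is $\alpha=\gamma-1$, $c_+=0$, $\beta=\ell(1)$ in Example 5.1(b). We have not evaluated (1.2) for these models.

## References

- Bansaye, V., Pardo, J. C. and Smadi, C. (2013). On the extinction of continuous state branching processes with catastrophes. *Electron. J. Probab.* 18.
- Basrak, B. and Kevei, P. (2022). Limit theorems for branching processes with immigration in a random environment. *Extremes* 25.
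- Bauernschubert, E. (2014). Recurrence and transience of critical branching processes in random environment with immigration and an application to excited random walks. *Adv. Appl. Probab.* 46.
- Bertoin, J. (1996). *Lévy Processes.* Cambridge University Press.
- Böinghoff, C. and Hutzenthaler, M. (2012). Branching diffusions in random environment. *Markov Process. Related Fields* 18.
- Chen, S., Fang, R. and Zheng, X. (2022). Wasserstein-type distances of two-type continuous-state branching processes in Lévy random environments. arXiv:2202.05642.
- Denisov, D., Korshunov, D. and Wachtel, V. (2020). Renewal theory for transient Markov chains with asymptotically zero drift. *Trans. Amer. Math. Soc.* 373; arXiv:1907.07940.
- Doney, R. A. (2007). *Fluctuation Theory for Lévy Processes.* Lecture Notes in Math. 1897, Springer.
- Erickson, K. B. (1973). The strong law of large numbers when the mean is undefined. *Trans. Amer. Math. Soc.* 185.
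- Erickson, K. B. and Maller, R. A. (2005). Generalised Ornstein–Uhlenbeck processes and the convergence of Lévy integrals. *Séminaire de Probabilités* XXXVIII.
- Friesen, M., Jin, P., Kremer, J. and Rüdiger, B. (2019). Exponential ergodicity for stochastic equations of nonnegative processes with jumps. arXiv:1902.02833.
- Georgiou, N., Menshikov, M. V., Petritis, D. and Wade, A. R. (2019). Markov chains with heavy-tailed increments and asymptotically zero drift. *Electron. J. Probab.* 24; arXiv:1806.07166.
- Goldie, C. M. and Maller, R. A. (2000). Stability of perpetuities. *Ann. Probab.* 28.
- He, H., Li, Z. and Xu, W. (2018). Continuous-state branching processes in Lévy random environments. *J. Theoret. Probab.* 31. Numbering follows arXiv:1601.04808, version of January 2016.
- Irons, S. and Jordan, J. (2026). Critical branching processes in random environment with immigration and an application to randomised reproducing graphs. arXiv:2607.02019.
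- Kesten, H. (1970). The limit points of a normalized random walk. *Ann. Math. Statist.* 41.
- Key, E. S. (1987). Limiting distributions and regeneration times for multitype branching processes with immigration in a random environment. *Ann. Probab.* 15.
- Khoshnevisan, D., Salminen, P. and Yor, M. (2006). A note on a.s. finiteness of perpetual integral functionals of diffusions. *Electron. Commun. Probab.* 11.
- Lamperti, J. (1960). Criteria for the recurrence or transience of stochastic process I. *J. Math. Anal. Appl.* 1.
- Li, Z. (2011). *Measure-Valued Branching Markov Processes.* Springer.
- Palau, S. and Pardo, J. C. (2018). Branching processes in a Lévy random environment. *Acta Appl. Math.* 153.
- Pinsky, M. A. (1972). Limit theorems for continuous state branching processes with immigration. *Bull. Amer. Math. Soc.* 78.
- Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* 4.
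- Smith, W. L. and Wilkinson, W. E. (1969). On branching processes in random environments. *Ann. Math. Statist.* 40.
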